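# A short proof of the stability of shock and rarefaction waves for the bipolar Vlasov–Poisson–Boltzmann system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li, Wang, Yang and Zhong proved the time-asymptotic stability of two wave patterns for the one-dimensional bipolar Vlasov–Poisson–Boltzmann system: the superposition of two weak Boltzmann shock profiles, without a zero-mass condition, and a weak rarefaction wave. We give a short proof of both theorems, in the same norms and with a better dependence on the wave strength. The proof works around one global Maxwellian and derives no Navier–Stokes-type system. It consists of the exponential decay of the charge, one lower order estimate for each wave, and one damping inequality for the higher derivatives.

## 1. Introduction

The bipolar Vlasov–Poisson–Boltzmann (VPB) system describes two dilute species of oppositely charged particles that collide and move in their own electric field $E$. For flows depending on $x\in\mathbb R$, with velocities $v\in\mathbb R^3$, it reads

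$$
\begin{cases}
\partial_tF_A+v_1\partial_xF_A+E\,\partial_{v_1}F_A=\tfrac12Q(F_A,F_A+F_B),\\
\partial_tF_B+v_1\partial_xF_B-E\,\partial_{v_1}F_B=\tfrac12Q(F_B,F_A+F_B),\\
E_x=\int(F_A-F_B)\,dv,\qquad E\to0\quad (x\to\pm\infty).
\end{cases}\tag{1.1}
$$

The collisions are those of hard spheres:

$$
Q(f,g)=\int_{\mathbb R^3}\int_{\mathbb S^2_+}\big(f(v')g(v_*')-f(v)g(v_*)\big)\,|(v-v_*)\cdot\Omega|\,d\Omega\,dv_*,
$$

where $v'=v-[(v-v_*)\cdot\Omega]\Omega$ and $v_*'=v+v_*-v'$. Both species tend to the same Maxwellians $M_\pm$ as $x\to\pm\infty$.

When $F_A=F_B$, system (1.1) is the Boltzmann equation, whose wave patterns have been studied extensively. Weak shock profiles were constructed in [2, 19, 21, 22]. Their stability was proved by Liu–Yu [18] for perturbations of zero mass and by Yu [28] for general perturbations. Wang–Wang [25] treated two shocks, and Deng–Xu [4] two planar shocks in three dimensions. Rarefaction waves were treated in [17] and contact waves in [11]. More recently, Wang–Yu [27] treated generic Riemann solutions by the method of $a$-contraction, which gives convergence up to a time-dependent shift. For (1.1) itself, Li–Wang–Yang–Zhong [13] proved the stability of two shocks, with constant shifts determined by the initial mass, and of a rarefaction wave.

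The proofs in [13, 25] decompose the solution around its local Maxwellian [16] and derive a Navier–Stokes-type system. They then close a long chain of coupled fluid and microscopic estimates. Our purpose is to prove the two theorems of [13] more directly. There are four simplifications.

1. The charge and the field decay exponentially, by an estimate without derivatives. They then act on the total density as an integrable force.
2. One algebraic identity, (2.4), replaces the Navier–Stokes-type system. A free parameter in it is chosen so that the resulting dissipation controls the density too.
3. The lower order estimate closes by itself. For shocks, a single symmetrizer handles all three wave families. Linear degeneracy removes the term for which [13] needs the heat-kernel inequality of [9].
4. All higher derivatives are bounded by one damping inequality that does not depend on the wave.

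Most ingredients have antecedents. Exponential decay of the charge near a global Maxwellian is due to Y. Wang [26] and Li–Yang–Zhong [14]. The free parameter in (2.4) plays the role of Kawashima's compensator [12]. Métivier–Zumbrun [21] used a finite-rank compensator and a single global Maxwellian for the steady shock problem. Damping inequalities for relaxation shocks are due to Mascia–Zumbrun [20].

From the theory of viscous conservation laws we take Goodman's characteristic weights [6]; see [24] for rarefactions. The moments of our ansatz are those used in [10, 13, 25], which go back to Liu [15] and Szepessy–Xin [23]. The special structure of the contact field was exploited in [11].

We use three results without proof: the spectral gaps (2.3), the existence and basic properties (3.2)–(3.3) of shock profiles, and local solvability. No estimate from [13] or [25] is used.

Section 2 contains the parts of the argument that do not depend on the wave. Sections 3 and 4 state and prove the theorems for shocks and rarefactions. Appendices A and B contain the a priori estimates.

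## 2. Micro-Macro Decomposition around a Global Maxwellian

Put $F=\frac12(F_A+F_B)$, $H=\frac12(F_A-F_B)$, $n=\int H\,dv$ and $j=\int v_1H\,dv$. Then

$$
\begin{cases}
F_t+v_1F_x+E\,\partial_{v_1}H=Q(F,F),\\
H_t+v_1H_x+E\,\partial_{v_1}F=Q(H,F),\\
E_x=2n,\qquad E_t=-2j.
\end{cases}\tag{2.1}
$$

The last equation follows from $n_t+j_x=0$.

Let $\mathsf mf=\int(1,v,\frac12|v|^2)f\,dv\in\mathbb R^5$, and let $\mathbf e_0,\dots,\mathbf e_4$ be the standard basis. For $U=(\rho,\rho u,\rho(\theta+\frac12|u|^2))$ set

$$
M_U=\rho\,(4\pi\theta/3)^{-3/2}e^{-3|v-u|^2/(4\theta)},\qquad
\mathcal F(U)=\mathsf m(v_1M_U),\qquad A(U)=D\mathcal F(U).
$$

Thus $\mathsf mM_U=U$, and $\mathcal F$ is the Euler flux. The eigenvalues of $A$ are $\lambda_{1,3}=u_1\mp\sqrt{10\theta}/3$, which are genuinely nonlinear, and the triple eigenvalue $\lambda_2=u_1$. The eigenprojections $\pi_k(U)$ are smooth.

Fix a state $U_*$ with $u_*=(u_{1*},0,0)$, and put $\mu=M_{U_*}$. A Galilean transformation replaces all norms below by equivalent ones, so in proofs we assume $u_*=0$. With $\nu=1+|v|$, define

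$$
\langle f,g\rangle=\int\frac{fg}{\mu}\,dv,\qquad |f|^2=\langle f,f\rangle,\qquad |f|_\nu=|\nu^{1/2}f|,\qquad |f|_{1/\nu}=|\nu^{-1/2}f|.
$$

Double bars denote the corresponding $L^2_x$ norms. We write $\partial^\gamma$ for derivatives in $(t,x,v)$, and $\gamma_v$ for the velocity part of $\gamma$. The constants $c$, $C$ and those implied by $\lesssim$ do not depend on time or on the small parameters. They are locally uniform in $U_*$.

Let $P$ and $P_0$ be the orthogonal projections onto $\operatorname{span}\{\mu,v\mu,|v|^2\mu\}$ and onto $\mathbb R\mu$, with complements $P^\perp$ and $P_0^\perp$. We give $\mathbb R^5$ the scalar product

$$\mathsf mf\cdot\mathsf mg=\langle Pf,Pg\rangle.$$

Since $A(U_*)\mathsf mf=\mathsf m(v_1Pf)$, the matrix $A(U_*)$ is symmetric and the $\pi_k(U_*)$ are orthogonal.

The operator $Q$ commutes with translations in $v$, so Leibniz's rule holds for every $\partial^\gamma Q(f,g)$. Also $\int Q(f,g)\,dv=0$ and $\mathsf m(Q(f,g)+Q(g,f))=0$. We need a variant of the classical bilinear estimate [5], with the weight on the first argument only.

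**Lemma 2.1.** *It holds that*

$$|Q(f,g)|_{1/\nu}\lesssim|f|_\nu\,|g|.\tag{2.2}$$

*Proof.* The loss term is bounded pointwise by $C\nu|f(v)|\,|g|$. For the gain term $Q^+$, write $f=\sqrt\mu\,\tilde f$, $g=\sqrt\mu\,\tilde g$ and $B=|(v-v_*)\cdot\Omega|$. Conservation of energy and the Cauchy–Schwarz inequality give

$$
\frac{Q^+(f,g)^2}{\nu\mu}\lesssim\iint B\sqrt{\mu(v_*)}\;\tilde f(v')^2\,\tilde g(v_*')^2\,d\Omega\,dv_*.
$$

Integrate in $v$ and exchange primed and unprimed velocities. It remains to check that $\int B\sqrt{\mu(v_*')}\,d\Omega\lesssim1$. Let $r=|v-v_*|$. The measure $B\,d\Omega$ has mass $\pi r$, and under it $v_*'$ is uniformly distributed on a sphere of diameter $r$. The mean of a Gaussian over such a sphere is $O(\min(1,r^{-2}))$. ∎

Define

$$L_Uf=-Q(M_U,f)-Q(f,M_U),\qquad L=L_{U_*},\qquad Nf=-Q(f,\mu).$$

It is classical (see [8]) that $L$ and $N$ are symmetric, that $LP=NP_0=0$, and that

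$$
\langle Lf,f\rangle\ge c|P^\perp f|_\nu^2,\qquad \langle Nf,f\rangle\ge c|P_0^\perp f|_\nu^2.\tag{2.3}
$$

By (2.2) and (2.3), $L+P:L^2_\nu\to L^2_{1/\nu}$ is an isomorphism. Hence so is $L_U+P$ for $U$ near $U_*$, and its inverse is smooth in $U$.

**Lemma 2.2.** (i) *If $f\in L^2_\nu$ and $|f-\mu|$ is small, then $|f-M_{\mathsf mf}|_\nu\lesssim|Q(f,f)|_{1/\nu}$.*

(ii) *There are bounded operators $K(U):L^2_{1/\nu}\to\mathbb R^5$, smooth in $U$ near $U_*$, such that*

$$
\mathsf m(v_1f)=A(U)\,\mathsf mf+K(U)L_Uf,\tag{2.4}
$$

*and, with $K_*=K(U_*)$,*

$$
b(f):=\mathsf mf\cdot K_*(v_1f)-\mathsf m(v_1f)\cdot K_*f\ \ge\ c|f|_\nu^2-C|P^\perp f|_\nu^2.\tag{2.5}
$$

*Proof.* (i) Let $U=\mathsf mf$ and $G=f-M_U$. Then $PG=0$, so $(L_U+P)G=Q(G,G)-Q(f,f)$. Apply (2.2) and use that $|G|$ is small.

(ii) Put $K_0(U)=(\mathsf m\,v_1-A(U)\mathsf m)(L_U+P)^{-1}$. We have $(L_U+P)^{-1}Pf=DM_U\,\mathsf mf$, and $\mathsf m\,v_1-A(U)\mathsf m$ vanishes on the range of $DM_U$. Hence $K_0P=0$, and $K_0$ satisfies (2.4). Since $\mathsf mL_U=0$, so does

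$$
K(U)f=K_0(U)f+\sigma\Big(\int v_1f\,dv\Big)U_*
$$

for every $\sigma$.

For $f=Pf$, the contribution of $K_0$ to $b(f)$ is $\langle P^\perp v_1f,(L+P)^{-1}P^\perp v_1f\rangle$. This is nonnegative. It vanishes only if $v_1f$ lies in the range of $P$, that is, only if $f\in\mathbb R\mu$. At $f=\mu$ the added term contributes $\sigma|U_*|^2\int v_1^2\mu\,dv$. So for small $\sigma>0$ the form $b$ is positive definite on the range of $P$. Since $b$ is bounded on $L^2_\nu$, (2.5) follows. ∎

Now let $\bar F(t,x,v)$ be a given background, and set

$$
\bar f=\bar F-\mu,\qquad R=\bar F_t+v_1\bar F_x-Q(\bar F,\bar F),\qquad g=F-\bar F,\qquad V=\mathsf mg,\qquad Y=E\,\partial_{v_1}H.
$$

Then (2.1) becomes

$$
(\partial_t+v_1\partial_x+L)g=Q(\bar f+g,g)+Q(g,\bar f)-R-Y,\tag{2.6}
$$

$$
(\partial_t+v_1\partial_x+N)H+E\,\partial_{v_1}\mu=T:=Q(H,\bar f+g)-E\,\partial_{v_1}(\bar f+g).\tag{2.7}
$$

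In particular,

$$V_t=-\mathsf m(v_1g_x+R+Y).\tag{2.8}$$

Define

$$
\mathcal N=\sum_{|\gamma|\le2}\|\partial^\gamma(g,H,E)\|^2,\qquad
\mathcal D=\sum_{|\gamma|\le2}\big(\|\partial^\gamma(g,H)\|_\nu^2+\|\partial^\gamma E\|^2\big),\qquad
\mathcal R=\sum_{|\gamma|\le2}\|\partial^\gamma R\|_{1/\nu}.
$$

Time derivatives at $t=0$ are computed from the equations. Solutions are understood to have $\mathcal N$ continuous and $\mathcal D$ locally integrable.

As in [13], we take local existence and uniqueness for small data from Guo's iteration scheme [7]. One freezes the quadratic terms and the field in the force terms, so that $g\pm H$ solve linear transport equations. The estimates of Appendix A.2 bound the iterates for a short time, and the same estimates without derivatives give contraction and uniqueness.

We work on a time interval on which, for a small constant $\varepsilon$,

$$
\sup_x|\partial^\gamma\bar f|_\nu\le\varepsilon\quad(|\gamma|\le3),\qquad \mathcal N\le\varepsilon^2.\tag{2.9}
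$$

By Sobolev's inequality, $\sup_x|\partial^\gamma(g,H,E)|\lesssim\varepsilon$ for $|\gamma|\le1$.

**Proposition 2.1 (decay of the charge).** *Under (2.9),*

$$
\|(H,E)\|+\|(Y,Y_t,Y_x)\|+\sup_x(|E|+|Y|)\lesssim\mathcal N(0)^{1/2}e^{-ct}.
$$

*Proof.* Let $\vartheta=2\theta_*/3$, so that $\partial_{v_1}\mu=-v_1\mu/\vartheta$. Testing (2.7) with $H$ and using $E_t=-2j$ gives

$$
\frac12\frac d{dt}\Big(\|H\|^2+\frac{\|E\|^2}{2\vartheta}\Big)+c\|P_0^\perp H\|_\nu^2\le\int\langle T,H\rangle\,dx.
$$

The first moment of (2.7) is

$$j_t+\partial_x\!\int v_1^2H\,dv-\rho_*E=\int v_1(T-NH)\,dv.$$

Here $\int v_1^2H\,dv=\vartheta n+O(|P_0^\perp H|)$ and $|j|\lesssim|P_0^\perp H|$. Multiplying by $-E$ and using $E_x=2n$, we get

$$
-\frac d{dt}\int Ej\,dx+c\|(E,n)\|^2\le C\|P_0^\perp H\|_\nu^2+\|E\|\,\Big\|\int v_1T\,dv\Big\|.
$$

Add a small multiple of this inequality to the first one. We obtain a functional $\mathcal C(H,E)\simeq\|(H,E)\|^2$ with

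$$
\frac{d\mathcal C}{dt}+c(\|H\|_\nu^2+\|E\|^2)\le\int\langle T,H\rangle\,dx+C\|E\|\,\Big\|\int v_1T\,dv\Big\|.\tag{2.10}
$$

By (2.2), $|T|_{1/\nu}\lesssim\varepsilon(|H|_\nu+|E|)$. Thus $\mathcal C$ decays exponentially. The other bounds follow from (2.9), because $\|(E_t,E_x)\|+\sup_x|E|\lesssim\|(H,E)\|$. ∎

**Proposition 2.2 (damping).** *Under (2.9),*

$$
\mathcal N(t)\lesssim\mathcal N(0)+\sup_{s\le t}\big(\|V(s)\|^2+\mathcal R(s)^2\big).
$$

The proof is in Appendix A.2. It remains, for each wave, to bound $\|V\|$.

## 3. Stability of Boltzmann Shock Profiles

### 3.1. Shock profiles and the ansatz

Fix $U_-$ and a constant $C_0$. Suppose that $U_-$ is joined to $U_\#$ by a 1-shock of speed $s_1$, and $U_\#$ to $U_+$ by a 3-shock of speed $s_3$. All three states have zero transverse velocity. We write $M_\pm$, $M_\#$ for their Maxwellians and $L_\#=L_{U_\#}$.

Let $\delta$ be the smaller of the two strengths, and let $\alpha_1,\alpha_3$ be shifts. As in [13], the strengths have the same order and the shifts carry bounded mass:

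$$
|U_\#-U_-|+|U_+-U_\#|\le C_0\delta,\qquad \delta(|\alpha_1|+|\alpha_3|)\le C_0.\tag{3.1}
$$

We use the following known facts. A sufficiently weak $i$-shock, $i=1,3$, has a Boltzmann profile $F^{S_i}(x-s_it,v)$, unique up to translation. By [21, Theorem 1.1], for each $k\ge0$,

$$
\big|\partial_y^k\big(F^{S_i}(y,v)-F^{S_i}(\pm\infty,v)\big)\big|\le C_k\delta^{k+1}e^{-c_k\delta|y|}M_-(v)^{3/4}\qquad(\pm y>0).\tag{3.2}
$$

By [19] (see also [22, Corollary 1.3]), the profile is compressive:

$$\partial_y\lambda_i(\mathsf mF^{S_i})\le0.\tag{3.3}$$

Put $F^i=F^{S_i}(x-s_it+\alpha_i,v)$ and $U^i=\mathsf mF^i$ for $i=1,3$.

The mass in the second field is carried by a diffusion wave. With $\kappa(\theta)$ the heat conductivity, let

$$
s_2=u_{1\#},\qquad a=\frac{3\kappa(\theta_\#)}{5\rho_\#},\qquad
\Theta=\frac{\alpha_2}{\sqrt{4\pi a(1+t)}}\,e^{-\frac{(x-s_2t)^2}{4a(1+t)}},
$$

so that $\Theta_t+s_2\Theta_x=a\Theta_{xx}$. Set $r_2=(1,s_2,0,0,s_2^2/2)$ and $r'=(0,1,0,0,s_2)$. Velocity and pressure are constant on the line $U_\#+\mathbb Rr_2$. Therefore

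$$
\lambda_2=s_2,\qquad\nabla\lambda_2\cdot r_2=0,\qquad Ar_2=s_2r_2\qquad\text{on this line.}\tag{3.4}
$$

Let $G_0$ solve $L_\#G_0=-(v_1-s_2)DM_\#r_2$ with $\mathsf mG_0=0$. This is the Chapman–Enskog correction for the temperature gradient $-\theta_\#/\rho_\#$ at constant velocity. By the definition of $\kappa$, its flux is $\mathsf m(v_1G_0)=\kappa(\theta_\#)\theta_\#\rho_\#^{-1}\mathbf e_4$. Also $(A(U_\#)-s_2)r'=r_2+\frac53\theta_\#\mathbf e_4$. By the choice of $a$, the function $\chi=G_0-aDM_\#r'$ satisfies

$$
L_\#\chi=-(v_1-s_2)DM_\#r_2,\qquad\mathsf m\chi=-ar',\qquad\mathsf m((v_1-s_2)\chi)=-ar_2.\tag{3.5}
$$

Our background is

$$
\bar F=F^1+F^2+F^3-2M_\#,\qquad F^2=M_{U_\#+\Theta r_2}+\Theta_x\chi.
$$

Its moments

$$\bar U=\mathsf m\bar F=U^1+U^3-U_\#+\Theta r_2-a\Theta_xr'$$

are exactly the ansatz of [13].

Assume that $|U_+-U_-|+|\alpha_2|\le\delta_0$, so that $\delta\lesssim\delta_0$, and that $U_*$ is near $U_-$. For a small $c>0$ define

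$$
\ell_1=\delta\min(1,e^{-c\delta(x-s_1t)}),\qquad
\ell_2=\frac{|\alpha_2|}{\sqrt{1+t}}\,e^{-\frac{c(x-s_2t)^2}{1+t}},\qquad
\ell_3=\delta\min(1,e^{c\delta(x-s_3t)}).
$$

**Lemma 3.1.** *For $|\gamma|\le3$ and $i=1,2,3$, it holds that $|\partial^\gamma(F^i-M_\#)|_\nu\lesssim\ell_i$.*

*Proof.* Let $i=1$ or $3$. By (3.1), the shift changes only constants. Work in the travelling variable, and put $f_{k,\beta}=\partial_x^k\partial_v^\beta(F^i-M_\#)$. The case $\beta=0$ follows from (3.2). For $\beta\ne0$, the profile equation gives

$$
(v_1-s_i)\partial_xf_{k,\beta}+Lf_{k,\beta}=Q(F^i-\mu,f_{k,\beta})+Q(f_{k,\beta},F^i-\mu)+X.
$$

Each term of $X$ contains some $f_{k',\beta'}$ with $|\beta'|<|\beta|$, or with $\beta'=\beta$ and $k'<k$. Integration by parts in $v$ gives $|Pf_{k,\beta}|\lesssim|f_{k,0}|\lesssim\ell_i$.

Test the equation with $e^{-\sigma|x-y|}f_{k,\beta}$, where $\sigma$ is small and fixed and $\delta\ll\sigma$. By (2.2) and (2.3), the transport term and the two displayed collision terms are absorbed. Induction on $|\beta|$, and then on $k$, yields

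$$
\int e^{-\sigma|x-y|}|f_{k,\beta}|_\nu^2\,dx\lesssim\int e^{-\sigma|x-y|}\ell_i(x)^2\,dx\lesssim\ell_i(y)^2.
$$

At each level $|\beta|$, Sobolev's inequality turns this into the pointwise bound.

To justify the computation, replace the last velocity derivative by a difference quotient. A small translation in $v$ costs an arbitrarily small amount of Gaussian weight. We therefore carry out the levels $|\beta|=1,2,3$ with three nearby Maxwellians of increasing temperature, the last being $\mu$. The bound (3.2) allows this.

The same argument without $x$, applied to (3.5), gives $|\partial_v^\beta\chi|_\nu\lesssim1$ for $|\beta|\le3$. Since $|\partial_x^k\Theta|\lesssim(1+t)^{-k/2}\ell_2$, the case $i=2$ follows. ∎

Put

$$
p(t)=(\delta^{3/2}+\delta|\alpha_2|)e^{-c\delta t}+|\alpha_2|(1+t)^{-5/4},\qquad\text{so that}\quad \sup p\lesssim\delta_0,\quad\int_0^\infty p\,dt\lesssim\delta_0^{1/2}.
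$$

Call a function *negligible* if its $L^2_x$ and $L^\infty_x$ norms are $O(p(t))$. The products $\ell_i\ell_k$ with $i\ne k$ are negligible, as one sees by splitting $\mathbb R$ at $x=(s_i+s_k)t/2$. So is $(1+t)^{-1}\ell_2$. Hence $\Theta_{xx}$, $\Theta_{xxx}$, $\Theta\Theta_x$, $\Theta_x^2$ and $\Theta_x^2/|\Theta|$ are negligible.

**Lemma 3.2.** *For $|\gamma|\le2$, the function $|\partial^\gamma R|_{1/\nu}$ is negligible. Moreover $\mathsf mR=q_x$, where $q=-a^2\Theta_{xx}r'$ is negligible.*

*Proof.* We have $R=R_2-\sum_{i\ne k}Q(F^i-M_\#,F^k-M_\#)$, where $R_2$ is the residual of $F^2$. The sum has zero moments, and it is negligible with its derivatives by Lemma 3.1. With $U=U_\#+\Theta r_2$,

$$
R_2=\Theta_x\big[(v_1-s_2)DM_Ur_2+L_U\chi\big]+\Theta_{xx}\big[aDM_Ur_2+(v_1-s_2)\chi\big]+a\Theta_{xxx}\chi-\Theta_x^2Q(\chi,\chi).
$$

By (3.5), the first bracket is $O(\Theta)$. So $R_2$ and its derivatives are negligible. Both brackets have zero moments by (3.4) and (3.5), which gives $\mathsf mR=a\Theta_{xxx}\mathsf m\chi=q_x$. ∎

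### 3.2. Main result

Let $U=\mathsf mF$, with density $\rho$, and define

$$
W=\int_{-\infty}^x\big(U+\tfrac14E^2\mathbf e_4-\bar U\big)\,dy,\qquad F^S=F^1+F^3-M_\#,
$$

$$
\widetilde G=(F-M_U)-\sum_{i=1,3}(F^i-M_{U^i}),\qquad H_c=H-\frac n\rho M_U.
$$

The numbers $\alpha_1,\alpha_2,\alpha_3$ are determined by $W(0,+\infty)=0$. They distribute the initial excess mass along $U_\#-U_-$, $r_2$ and $U_+-U_\#$.

Let $\Gamma$ be the set of multi-indices of order at most two that contain at most one derivative in $(t,x)$. The energy of [13] is the supremum over $[0,t]$ of

$$
\mathcal E=\|W\|_{H^2}^2+\|(E,n,n_x)\|^2+\sum_{\gamma\in\Gamma}\|\partial^\gamma(\widetilde G,H_c)\|^2+\sum_{|\gamma|=2,\ \gamma_v=0}\|\partial^\gamma(F-F^S,H)\|^2.\tag{3.6}
$$

**Theorem 3.1.** *Given $U_-$ and $C_0$, there is a constant $C$ such that the following holds for all sufficiently small $\delta_0$ and $\varepsilon_0$. Let $\mu=M_{U_*}$ with $U_*$ sufficiently close to $U_-$, for instance $U_*=U_-$. Assume (3.1) and*

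$$|U_+-U_-|+|\alpha_2|\le\delta_0,\qquad\mathcal E(0)\le\varepsilon_0.$$

*Then (1.1) has a unique global solution, and*

$$
\sup_{t\ge0}\mathcal E(t)\le C(\mathcal E(0)+\delta_0),
$$

$$
\lim_{t\to\infty}\sup_x\big(|F_A-F^S|+|F_B-F^S|+|E|+|n|\big)=0.
$$

*Moreover, $\|(H,E)\|$ decays exponentially.*

**Remark 3.1.** This is Theorem 3.1 of [13], with $\delta_0$ in place of $\delta_0^{1/2}$. The second condition in (3.1) says that the initial excess mass stays bounded. It is a standing assumption of [13], made there with the wave interaction estimates.

### 3.3. Proof of the main result

The lower order estimate is proved in Appendix A.1.

**Proposition 3.1.** *If $\delta_0\le\varepsilon$, $\|W\|\le\varepsilon$ and (2.9) holds, then*

$$
\|W(t)\|^2+\|g(t)\|^2+\int_0^t\|g\|_\nu^2\,ds\lesssim\|W(0)\|^2+\mathcal N(0)+\delta_0.
$$

We also compare the two energies.

**Lemma 3.3.** *If one of $\mathcal E$ and $\|W\|^2+\mathcal N$ is small, then each is bounded by $C$ times the other plus $C\delta_0^2$.*

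*Proof.* We have

$$
W_x=V+\tfrac14E^2\mathbf e_4,\qquad F-F^S=g+(F^2-M_\#),\qquad\widetilde G=g-(M_{\bar U+V}-M_{\bar U})+B,
$$

where $B=M_{U^1}+M_{U^3}+F^2-2M_\#-M_{\bar U}$. Taylor's formula gives $|\partial^\gamma B|\lesssim\ell_1\ell_3+\ell_2$ for $|\gamma|\le2$. So $B$ and $F^2-M_\#$ contribute only $O(\delta_0^2)$.

For $\gamma\in\Gamma$, the $\partial^\gamma$-derivatives of $M_{\bar U+V}-M_{\bar U}$ and of $nM_U/\rho$ are bounded in $L^2$ by the norms of $(V,n)$ and its first derivatives. This bounds $\mathcal E$ by $\|W\|^2+\mathcal N$.

Conversely, $\mathcal E$ controls $V$ and $n$ in $H^1_x$, hence $g$, $H$, $g_x$ and $H_x$. It then controls $V_t$ by (2.8) and $n_t=-j_x$, hence all derivatives in $\Gamma$. The remaining derivatives of $g$ and $H$ appear in (3.6). Those of $E$ follow from $E_x=2n$ and $E_t=-2j$. ∎

*Proof of Theorem 3.1.* Fix $\varepsilon$ as required by the three propositions. By Lemma 3.1, the first condition in (2.9) holds if $|U_*-U_-|+\delta_0$ is small. Lemma 3.2 gives $\mathcal R\lesssim\delta_0$. As long as $\|W\|^2+\mathcal N\le\varepsilon^2$, Propositions 3.1 and 2.2 and Lemma 3.3 give

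$$
\|W(t)\|^2+\mathcal N(t)+\int_0^t\|g\|^2\,ds\le C(\mathcal E(0)+\delta_0).
$$

For small $\varepsilon_0$ and $\delta_0$, the right side is at most $\varepsilon^2/2$. By continuation the solution is global, and Lemma 3.3 gives the bound on $\mathcal E$.

The function $\|g\|^2$ is integrable in time and has bounded derivative, so it tends to zero. Hence $\sup_x|g|^2\le2\|g\|\|g_x\|\to0$. In the same way, Proposition 2.1 gives $\sup_x(|H|+|E|+|n|)\to0$. Finally, $\sup_x|F^2-M_\#|\lesssim(1+t)^{-1/2}$. ∎

## 4. Stability of the Rarefaction Wave

### 4.1. The rarefaction wave and the main result

Let $U_\pm$ be joined by a 3-rarefaction fan $U^r(x/t)$ of strength $\delta=|U_+-U_-|$. The case of a 1-rarefaction follows by reflection.

As usual, let $\bar w$ solve Burgers' equation with data

$$w_0=\tfrac12(w_++w_-)+\tfrac12(w_+-w_-)\tanh x,\qquad w_\pm=\lambda_3(U_\pm).$$

Let $\bar U(t,x)$ be the point of the rarefaction curve at which $\lambda_3=\bar w(1+t,x)$. Then $\bar U$ solves the Euler equations, and $\sup_x|\bar U-U^r(x/t)|\to0$. Normalize the eigenvector $r_3$ by $\nabla\lambda_3\cdot r_3=1$. Then

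$$\bar U_x=\varphi\,r_3(\bar U),\qquad\bar U_t=-\lambda_3(\bar U)\bar U_x,\qquad\varphi:=\partial_x\lambda_3(\bar U)>0.$$

Along characteristics, $\bar w_x=w_0'/(1+tw_0')$ and $\bar w_{xx}=w_0''/(1+tw_0')^3$. Since $|w_0''|+|w_0'''|\lesssim w_0'$, these formulas give

$$
|\varphi_x|+|\varphi_{xx}|\lesssim\varphi,\qquad\|\varphi\|_{L^1}\lesssim\delta,\qquad
\|\varphi\|_{L^\infty}+\|\varphi_x\|_{L^1}\lesssim\zeta(t):=\min\Big(\delta,\frac1{1+t}\Big).\tag{4.1}
$$

With $U=\mathsf mF$ and $G=F-M_U$, the energy is now

$$
\mathcal E=\|(\rho,u,\theta)-(\bar\rho,\bar u,\bar\theta)\|_{H^1}^2+\|(E,n,n_x)\|^2+\sum_{\gamma\in\Gamma}\|\partial^\gamma(G,H_c)\|^2+\sum_{|\gamma|=2,\ \gamma_v=0}\|\partial^\gamma(F,H)\|^2.
$$

**Theorem 4.1.** *Given $U_-$, there are $\delta_0,\varepsilon_0,C>0$ with the following property. If $U_*$ is sufficiently close to $U_-$, $\delta\le\delta_0$ and $\mathcal E(0)\le\varepsilon_0$, then (1.1) has a unique global solution, and*

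$$
\sup_{t\ge0}\mathcal E(t)\le C(\mathcal E(0)+\delta^{1/3}),
$$

$$
\lim_{t\to\infty}\sup_x\big(|F_A-M_{U^r}|+|F_B-M_{U^r}|+|U-U^r|+|E|+|n|\big)=0.
$$

**Remark 4.1.** This is Theorem 4.1 of [13], with the exponent $1/3$ in place of $1/8$. The statement there has the fan itself in the $H^1$ norm. The fan jumps at $t=0$, so that norm must be read with a regularized wave, as it is in the proof in [13]. One may equally use $U^r(x/(1+t))$, whose squared $H^1$ distance from $\bar U$ is $O(\delta)$.

### 4.2. Proof of the main result

Take $\bar F=M_{\bar U}$. Then $R=\bar F_t+v_1\bar F_x$, $\mathsf mR=0$ and $\mathcal R\lesssim\|\varphi\|\lesssim\delta$. The lower order estimate is proved in Appendix B.

**Proposition 4.1.** *If $\delta\le\varepsilon$ and (2.9) holds, then*

$$
\|V(t)\|^2+\int_0^t\|g_x\|_\nu^2\,ds\lesssim\mathcal N(0)+\delta^{1/3}.
$$

*Proof of Theorem 4.1.* The proof of Lemma 3.3, now with $B=0$, shows that $\mathcal E$ and $\mathcal N$ are equivalent up to $O(\delta^2)$. Propositions 4.1 and 2.2 give $\mathcal N(t)\lesssim\mathcal E(0)+\delta^{1/3}$. This closes (2.9) and proves global existence and the bound on $\mathcal E$.

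The function $\|g_x\|^2$ is integrable in time and has bounded derivative. Hence $\sup_x|g|^2\le2\|g\|\|g_x\|\to0$. Proposition 2.1 gives the convergence of $H$, $E$ and $n$. ∎

## Appendix A. A Priori Estimates for the Shock Profiles

### A.1. Proof of Proposition 3.1: the lower order estimate

Add $\mathcal N(0)^{1/2}e^{-ct}$ to $p(t)$. By Proposition 2.1, $E^2$ and $|Y|$ are then negligible too. The letter $z$ denotes a nonnegative negligible function that may change from line to line. Note that $\sup_x|W|\lesssim\varepsilon$.

Set

$$
\varphi_i=\delta^2e^{-c\delta|x-s_it|},\quad\psi_i=-\partial_x\lambda_i(U^i)\quad(i=1,3),\qquad\varphi_2=|\Theta|.
$$

By (3.1)–(3.3) and genuine nonlinearity, for $i=1,3$,

$$
|F^i_x|_\nu\lesssim\varphi_i,\qquad0\le\psi_i\lesssim\varphi_i,\qquad\int\psi_i\,dx\ge c\delta.\tag{A.1}
$$

Let $\bar G=\bar F-M_{\bar U}$ and $d=\varphi_1+\varphi_3+|\Theta_x|+z$. Lemma 2.2(i), applied to $\bar F$, gives

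$$
|\bar U_t|+|\bar U_x|+|\bar G|_\nu\lesssim d,\qquad d^2\lesssim\varepsilon(\varphi_1+\varphi_3)+z.\tag{A.2}
$$

**Step 1. The equation for $W$.** By (2.1), $\mathsf mY=-(E^2/4)_x\mathbf e_1+(E^2/4)_t\mathbf e_4$. Hence (2.8) and Lemma 3.2 give

$$
W_x=\mathsf mg+\tfrac14E^2\mathbf e_4,\qquad W_t=-\mathsf m(v_1g)+\tfrac14E^2\mathbf e_1-q.\tag{A.3}
$$

Equation (2.6) can be written as

$$g_t+v_1g_x+L_{\bar U}g=Q(\bar G+g,g)+Q(g,\bar G)-R-Y.$$

Apply (2.4) at $\bar U$. With $A=A(\bar U)$ and $K=K(\bar U)$, we obtain

$$
W_t+AW_x=K(g_t+v_1g_x)+Z,\qquad|Z|\lesssim d\,|g|_\nu+|g|_\nu^2+z.\tag{A.4}
$$

**Step 2. The symmetrizer.** For a large constant $\Lambda$, put

$$
w_k=1+\Lambda\sum_{i\ne k}\operatorname{sgn}(i-k)\int_{-\infty}^x\varphi_i\,dy,\qquad
S=\sum_{k=1}^3w_k\,\pi_k(\bar U)^T\pi_k(\bar U).
$$

Both $S$ and $SA$ are symmetric, and $S=I+O(\Lambda\varepsilon)$. We always choose $\varepsilon$ after $\Lambda$, so $\frac12\le w_k\le2$. Write

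$$
W_k=\pi_k(\bar U)W,\qquad D_k=\partial_t+\lambda_k(\bar U)\partial_x,\qquad\Phi_k=\sum_{i\ne k}\varphi_i,
$$

$$
J=\sum_k\Phi_k|W_k|^2,\qquad J_0=\psi_1|W_1|^2+\psi_3|W_3|^2.
$$

Then

$$
(S_t+(SA)_x)W\cdot W=\sum_k(D_kw_k)|W_k|^2+\sum_kw_k\Big[\partial_x\lambda_k(\bar U)\,|W_k|^2+2W_k\cdot(D_k\pi_k)W\Big].\tag{A.5}
$$

For $i\ne k$, the number $\lambda_k(\bar U)-s_i$ has the sign of $k-i$ and is bounded away from zero. Also

$$(\partial_t+s_2\partial_x)\int_{-\infty}^x\varphi_2\,dy=a|\Theta|_x,\qquad |\Theta_x|\le\sigma\varphi_2+\frac{\Theta_x^2}{4\sigma|\Theta|}\quad(\sigma>0).$$

Since $\Theta_x^2/|\Theta|$ is negligible,

$$
D_kw_k\le-c\Lambda\Phi_k+C\Lambda z,\qquad|\partial_tw_k|+|\partial_xw_k|\lesssim\Lambda(\Phi_k+z).\tag{A.6}
$$

For the second sum in (A.5), write $U^2_x$ for $\Theta_xr_2$. Up to negligible terms,

$$\bar U_x=\sum_iU^i_x,\qquad D_k\bar U=\sum_i(\lambda_k(\bar U)-s_i)U^i_x.$$

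The contribution of the wave $i$ to the $k$-th bracket falls into one of four cases.

- If $i\in\{1,3\}$ and $k\ne i$, it is at most $C\varphi_i|W_k||W|\le\sigma\varphi_i|W|^2+C_\sigma\varphi_i|W_k|^2$.
- If $i=k\in\{1,3\}$, then $|\bar U-U^i|+|\lambda_i(\bar U)-s_i|\lesssim\varepsilon$. So it is at most $-\psi_i|W_i|^2+C\varepsilon\varphi_i|W|^2$.
- If $i=2$ and $k\ne2$, it is at most $C|\Theta_x||W_k||W|\le\varphi_2|W_k|^2+C(\Theta_x^2/|\Theta|)|W|^2$.
- If $i=k=2$, it contains one of the factors $\lambda_2(\bar U)-s_2$ and $\nabla\lambda_2(\bar U)\cdot r_2$. By (3.4), both are $O(\ell_1+\ell_3+|\Theta_x|)$. Their product with $\Theta_x$ is negligible, so the contribution is at most $z|W|^2$.

Altogether,

$$
(S_t+(SA)_x)W\cdot W\le-(c\Lambda-C_\sigma)J-\tfrac12J_0+C(\sigma+\varepsilon)(\varphi_1+\varphi_3)|W|^2+C_\Lambda z|W|^2.\tag{A.7}
$$

To control the third term, integrate the inequality

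$$|W(x)|^2\le2|W(y)|^2+2|x-y|\,\|W_x\|^2$$

against $\varphi_i(x)\psi_i(y)$, for $i=1,3$. Both $\int\varphi_i\,dx$ and $\iint|x-y|\varphi_i(x)\varphi_i(y)\,dx\,dy$ are $O(\delta)$. Hence (A.1) gives

$$
\int\varphi_i|W|^2dx\lesssim\int\psi_i|W|^2dx+\|W_x\|^2\lesssim\int(J_0+J)\,dx+\|g\|^2+p^2.\tag{A.8}
$$

**Step 3. The estimate for $W$.** Multiply (A.4) by $SW$ and move the derivatives off $g$. With

$$\mathcal W=\int\big(\tfrac12SW\cdot W-SW\cdot Kg\big)\,dx,$$

we get

$$
\begin{aligned}
\frac{d\mathcal W}{dt}={}&\frac12\int(S_t+(SA)_x)W\cdot W\,dx-\int\big[SW_t\cdot Kg+SW_x\cdot K(v_1g)\big]dx\\
&-\int\big[S_tW\cdot Kg+S_xW\cdot K(v_1g)+SW\cdot\big(K_tg+K_x(v_1g)-Z\big)\big]dx.
\end{aligned}
$$

By (A.3), the first square bracket equals $b(g)+O(\Lambda\varepsilon|g|_\nu^2+z|g|_\nu)$. By (A.2), (A.4) and (A.6), the second is bounded by a constant times

$$
\Big(\Lambda\sum_k\Phi_k|W_k|+(d+\Lambda z)|W|\Big)|g|_\nu+\varepsilon|g|_\nu^2+z|W|.
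$$

Since $\Phi_k\lesssim\varepsilon$, Young's inequality and (A.2) bound this by

$$
(\sigma+C\varepsilon)|g|_\nu^2+C_{\sigma,\Lambda}\big(\varepsilon J+\varepsilon(\varphi_1+\varphi_3)|W|^2+z|W|\big).
$$

Now use (2.5), (A.7) and (A.8). Choose $\sigma$ small, then $\Lambda$ large, then $\varepsilon$ small. All multiples of $J$ and $J_0$ are absorbed, and

$$
\frac{d\mathcal W}{dt}+c\|g\|_\nu^2\le C\|P^\perp g\|_\nu^2+C(p\|W\|+p^2).\tag{A.9}
$$

**Step 4. Conclusion.** Testing (2.6) with $g$ gives

$$
\frac d{dt}\|g\|^2+c\|P^\perp g\|_\nu^2\le C\varepsilon\|g\|_\nu^2+Cp\|g\|_\nu.
$$

For a large constant $\Lambda'$, the functional $\mathcal L=\mathcal W+\Lambda'\|g\|^2$ is equivalent to $\|W\|^2+\|g\|^2$. After decreasing $\varepsilon$ once more, it satisfies

$$
\frac{d\mathcal L}{dt}+c\|g\|_\nu^2\le C(p\,\mathcal L^{1/2}+p^2).
$$

Since $(\int_0^\infty p\,dt)^2+\int_0^\infty p^2\,dt\lesssim\delta_0+\mathcal N(0)$, integration proves the proposition. ∎

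### A.2. Proof of Proposition 2.2: the higher order estimate

Let $\mathcal D_l$ be the part of $\mathcal D$ with exactly $l$ velocity derivatives. Put $\mathcal Z=\varepsilon\mathcal D+\mathcal R\mathcal D^{1/2}+\mathcal R^2$.

**Step 1. The differentiated equations.** For $|\gamma|\le2$ and $|\gamma_v|=l$,

$$
\begin{aligned}
(\partial_t+v_1\partial_x+L)\partial^\gamma g&=X_\gamma-E\,\partial_{v_1}\partial^\gamma H,\\
(\partial_t+v_1\partial_x+N)\partial^\gamma H+\partial^\gamma E\,\partial_{v_1}\mu&=T_\gamma-E\,\partial_{v_1}\partial^\gamma g,
\end{aligned}
$$

where $\partial^\gamma E=0$ if $l\ge1$, and

$$
\|X_\gamma\|_{1/\nu}+\|T_\gamma\|_{1/\nu}\lesssim\varepsilon\mathcal D^{1/2}+\mathcal R+\sum_{k<l}\mathcal D_k^{1/2}.\tag{A.10}
$$

The last sum accounts for velocity derivatives that fall on $v_1$ or on $\mu$. Terms containing $\bar f$ are bounded by (2.9).

In a quadratic collision term, use (2.2). If the second argument carries at most one derivative, it is $O(\varepsilon)$ in $L^\infty_x$. Otherwise the first argument carries none, and $\sup_x|(g,H)|_\nu\lesssim\mathcal D^{1/2}$. In a force commutator, one of the two factors carries at most one derivative and is $O(\varepsilon)$ in $L^\infty_x$. This proves (A.10).

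Test the two equations with $\partial^\gamma g$ and $\partial^\gamma H$, and add. The two remaining force terms combine into

$$
-\iint E\,\frac{\partial_{v_1}(\partial^\gamma g\,\partial^\gamma H)}{\mu}\,dv\,dx=\frac1\vartheta\int E\,\langle v_1\partial^\gamma g,\partial^\gamma H\rangle\,dx=O(\varepsilon\mathcal D).
$$

Also, $\int v_1E\,\partial_{v_1}\partial^\gamma g\,dv=O(\varepsilon|\partial^\gamma g|)$.

**Step 2. No velocity derivatives.** The linear inequality (2.10) applies to $\partial^\gamma(H,E)$. Let $\mathcal D_0'$ be $\mathcal D_0$ with each $\partial^\gamma g$ replaced by $P^\perp\partial^\gamma g$. Then

$$
\frac d{dt}\sum_{|\gamma|\le2,\ \gamma_v=0}\Big(\tfrac12\|\partial^\gamma g\|^2+\mathcal C(\partial^\gamma H,\partial^\gamma E)\Big)+c\mathcal D_0'\le C\mathcal Z.\tag{A.11}
$$

By (2.8), the norms of $V_t$, $V_{tx}$ and $V_{tt}$ are bounded by those of $g_x$, $g_{xx}$ and $g_{tx}$ respectively, up to $O(\varepsilon\mathcal D^{1/2}+\mathcal R)$. Together with $\|V_x\|^2\le\|V\|\|V_{xx}\|$, this gives

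$$
\mathcal D_0\lesssim\mathcal D_0'+\|V\|^2+\|V_{xx}\|^2+\mathcal Z.\tag{A.12}
$$

The function $f=g_x$ solves $(\partial_t+v_1\partial_x+L)f=X$ with $\|X\|_{1/\nu}\lesssim\varepsilon\mathcal D^{1/2}+\mathcal R$. An integration by parts gives

$$
\frac d{dt}\int\mathsf mf_x\cdot K_*f\,dx+\int b(f_x)\,dx=\int\big[\mathsf mf_x\cdot K_*(X-Lf)-\mathsf mX\cdot K_*f_x\big]dx.
$$

By (2.5),

$$
\frac d{dt}\int V_{xx}\cdot K_*g_x\,dx+c\|V_{xx}\|^2\le C(\mathcal D_0'+\mathcal Z).
$$

Add a small multiple of this to (A.11) and use (A.12). We obtain a functional $\mathcal N_0$, equivalent to the part of $\mathcal N$ without velocity derivatives, such that

$$\frac{d\mathcal N_0}{dt}+c\mathcal D_0\le C(\|V\|^2+\mathcal Z).$$

**Step 3. Velocity derivatives.** Let $\mathcal N_l$ be the part of $\mathcal N$ with $l=1,2$ velocity derivatives. For such $\gamma$, integration by parts in $v$ gives $\|P\partial^\gamma g\|^2+\|P_0\partial^\gamma H\|^2\lesssim\mathcal D_0$. Step 1 and (2.3) therefore yield

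$$
\frac{d\mathcal N_l}{dt}+c\mathcal D_l\le C\sum_{k<l}\mathcal D_k+C\mathcal Z.
$$

For a small $\sigma$, the functional $\mathcal N^\sharp=\mathcal N_0+\sigma\mathcal N_1+\sigma^2\mathcal N_2$ is equivalent to $\mathcal N$. If $\varepsilon$ is small, it satisfies

$$\frac{d\mathcal N^\sharp}{dt}+c\mathcal D\le C(\|V\|^2+\mathcal R^2).$$

Since $\mathcal D\ge c\mathcal N^\sharp$, Gronwall's inequality finishes the proof. ∎

## Appendix B. A Priori Estimates for the Rarefaction Wave

We prove Proposition 4.1. In this appendix put

$$
d=|g_t|_\nu+|g_x|_\nu,\qquad d^\perp=|P^\perp g_t|_\nu+|P^\perp g_x|_\nu,\qquad p(t)=\zeta(t)+\mathcal N(0)^{1/2}e^{-ct}.
$$

The letter $z$ now denotes a nonnegative function with $\|z\|\lesssim p$. By (4.1) and Proposition 2.1, this covers $\varphi^2$, $|\varphi_x|$, $\varphi|V|$ and $|(Y,Y_t,Y_x)|$.

**Step 1. The microscopic part.** We have $Q(F,F)=g_t+v_1g_x+R+Y$ and $G=g-(M_U-M_{\bar U})$. Lemmas 2.2(i) and 2.1, together with $|G|\lesssim\varepsilon$, give

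$$
|G|_\nu\lesssim d+\varphi+|Y|,\qquad|g|_\nu\lesssim|V|+d+\varphi+|Y|,\qquad|Q(G,G)|_{1/\nu}\lesssim\varepsilon d+z.\tag{B.1}
$$

Apply $\partial=\partial_t$ or $\partial_x$ to (2.6). By (2.2) and (B.1), the right side is bounded in $L^2_{1/\nu}$ by

$$C\big(\varepsilon d+(\varphi+|\partial g|)\,|g|_\nu+z\big)\lesssim\varepsilon d+z.$$

Hence

$$
\frac d{dt}\|(g_t,g_x)\|^2+c\|d^\perp\|^2\le C\varepsilon\|d\|^2+Cp\|d\|.\tag{B.2}
$$

By (2.8), we also have $d\lesssim|g_x|_\nu+d^\perp+z$.

**Step 2. Weighted relative entropy.** Apply (2.4) at $U$ to $G$, and use $L_UG=Q(G,G)-Q(F,F)$. This gives

$$
U_t+\mathcal F(U)_x=X:=\partial_x\big[K(U)\big(g_t+v_1g_x+R+Y-Q(G,G)\big)\big]-\mathsf mY.
$$

Let $\eta(U)=\int M_U\ln M_U\,dv$. This is an entropy for the Euler system, and $D^2\eta(U_*)=I$ in our scalar product. Let $\eta(U|\bar U)$ and $\mathcal F(U|\bar U)$ be the second order Taylor remainders at $\bar U$, and let $\mathcal Q(U|\bar U)$ be the relative entropy flux. The standard identity [3] reads

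$$
\eta(U|\bar U)_t+\mathcal Q(U|\bar U)_x=-\partial_x\nabla\eta(\bar U)\cdot\mathcal F(U|\bar U)+(\nabla\eta(U)-\nabla\eta(\bar U))\cdot X.
$$

Multiply it by $\omega=1+\Lambda(\lambda_3(\bar U)-w_-)$, for which $\omega_x=\Lambda\varphi$ and $\omega_t=-\Lambda\lambda_3(\bar U)\varphi$. Put $\Xi=\omega(\nabla\eta(U)-\nabla\eta(\bar U))$. Since $\mathcal Q(U|\bar U)=\frac12V\cdot A(U_*)V+O(\varepsilon|V|^2)$, we get

$$
\frac d{dt}\int\omega\,\eta(U|\bar U)\,dx+\frac12\int\varphi\Big[\Lambda V\cdot(\lambda_3-A)V+r_3\cdot D^2\mathcal F(V,V)+O(\Lambda\varepsilon)|V|^2\Big]dx=\int\Xi\cdot X\,dx,
$$

where the coefficients in the bracket are evaluated at $U_*$.

The first form in the bracket is nonnegative, with kernel $\mathbb Rr_3$. The second is positive on this kernel: differentiating $Ar_3=\lambda_3r_3$ along $r_3$ gives $r_3\cdot D^2\mathcal F(r_3,r_3)=|r_3|^2$. So the bracket is nonnegative once $\Lambda$ is large and then $\varepsilon$ is small. We fix $\Lambda$ and drop this term.

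**Step 3. The dissipation.** We have $|\Xi|\lesssim|V|$ and $\Xi_x=V_x+O(\varepsilon d+z)$. In $\int\Xi\cdot X\,dx$, integrate by parts in every differentiated term except the one containing $R$. For that term, (4.1) gives

$$
\Big|\int\Xi\cdot(K(U)R)_x\,dx\Big|\lesssim\int|V|\big(|\varphi_x|+\varphi^2+\varphi|V_x|\big)dx\lesssim\zeta\|d\|^{1/2}+p\|d\|,
$$

because $\sup_x|V|\lesssim\|V_x\|^{1/2}$. By (B.1),

$$
\int\Xi\cdot X\,dx\le-\int V_x\cdot K_*(g_t+v_1g_x)\,dx+C\mathcal Z,
$$

where

$$
\mathcal Z=\varepsilon\|d\|^2+p\|d\|+p^2+\zeta\|d\|^{1/2}+\|V\|\,\mathcal N(0)^{1/2}e^{-ct}.
$$

Split $g_t=Pg_t+P^\perp g_t$, and use

$$
-\int V_x\cdot K_*Pg_t\,dx=-\frac d{dt}\int V_x\cdot K_*Pg\,dx-\int V_t\cdot K_*Pg_x\,dx.
$$

Substituting (2.8) for $V_t$, we find

$$
\frac d{dt}\int\big[\omega\,\eta(U|\bar U)+V_x\cdot K_*Pg\big]dx+\int b(g_x)\,dx\le C\|d\|\|d^\perp\|+C\mathcal Z.
$$

Apply (2.5) and add a large multiple of (B.2). The resulting functional $\mathcal L$ is equivalent to $\|V\|^2+\|(g_t,g_x)\|^2$. For small $\varepsilon$, Young's inequality gives

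$$
\frac{d\mathcal L}{dt}+c\|d\|^2\le C\big(p^2+\zeta^{4/3}+\mathcal L^{1/2}\mathcal N(0)^{1/2}e^{-ct}\big).
$$

Since $\int_0^\infty\zeta^{4/3}dt\lesssim\delta^{1/3}$, integration proves the proposition. ∎
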